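\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hh}{\hat{h}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{D}[thm]{Definition}

\title[An effective uniform bound in the TAC]{An effective and uniform bound in the Torsion Anomalous Conjecture}
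\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Torsion Anomalous Conjecture for abelian varieties was proved recently, by an argument which gives no bound. We show that the number and the degrees of the maximal torsion anomalous subvarieties of a subvariety $V$ of an abelian variety $A$ are bounded by an effectively computable function of $A$ and $\deg V$. There is no hypothesis on the endomorphisms of $A$ or on the codimensions, and the bound does not depend on the height or the field of definition of $V$. We deduce an effective bound in the common generalisation of this conjecture and the Mordell--Lang Conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an abelian variety over $\Qb\subseteq\C$, embedded in projective space by a symmetric very ample line bundle. Let $V$ be an irreducible subvariety of $A$, defined over $\C$.

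\begin{D}
A \emph{torsion variety} is a translate of an abelian subvariety by a torsion point. For an irreducible $Y\subseteq A$, let $\langle Y\rangle$ be the smallest torsion variety containing $Y$. The \emph{defect}, or \emph{relative codimension}, of $Y$ is $\df Y=\dim\langle Y\rangle-\dim Y$.

The variety $V$ is \emph{weak-transverse} if $\langle V\rangle=A$. It is \emph{transverse} if it lies in no translate of a proper abelian subvariety.
\end{D}

The next two notions come from Bombieri, Masser and Zannier \cite{BMZ} and from Habegger and Pila \cite{HP}.

\begin{D}
An irreducible $Y\subseteq V$ is \emph{$V$-torsion anomalous} if it is a component of $V\cap\langle Y\rangle$ and $\df Y<\codim V$. It is \emph{maximal} if no larger $V$-torsion anomalous variety contains it.

An irreducible $Y\subseteq V$ is \emph{optimal} if $\df Y'>\df Y$ for every irreducible $Y'$ with $Y\subsetneq Y'\subseteq V$.
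\end{D}

\begin{con}[TAC, Torsion Anomalous Conjecture]
The maximal $V$-torsion anomalous varieties are finite in number.
\end{con}

This is a form of the Zilber--Pink Conjecture \cite{Zilber,Pink}. For curves it is due to Viada \cite{Viada} in powers of an elliptic curve, and to Habegger and Pila \cite{HP} in general. Barroero and Dill \cite{BD1} reduced it from $\C$ to $\Qb$. The full statement over $\Qb$ is proved in a recent preprint of OpenAI \cite{OAI}. As that preprint says, it gives no effective or uniform bound for the number of maximal varieties.

Effective results have required a small relative codimension or a non-degeneracy hypothesis. Checcoli and Viada \cite{CV}, extending their work with Veneziano \cite{CVV}, treat relative codimension one when $A$ has CM and $\codim V$ exceeds the dimension of every simple factor of $A$. Hubschmid and Viada \cite{HV} treat codimension two in powers of any elliptic curve. These bounds involve the height of $V$.

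In the general case, an effective bound for the heights of the maximal varieties is out of reach at present. Applied to the product of a curve with a point, it would make the Mordell Conjecture effective. One can still ask for an effective bound for their \emph{number}. In the Mordell--Lang case such a bound is a theorem of R\'emond \cite{Remond}; see also \cite{GGK}. We obtain one for the whole TAC. We regard a basis of $\End(A)\otimes\Q$ as part of the data describing $A$.

\begin{thm}\label{main}
There is an algorithm which, given $A$ and a positive integer $\delta$, returns an integer $N(A,\delta)$ with the following property. For every irreducible subvariety $V\subseteq A$ over $\C$ of degree at most $\delta$,
\[
\sum_{Y\subseteq V\text{ optimal}}\deg Y\le N(A,\delta).
\]
\end{thm}

\begin{cor}\label{tac}
Let $\deg V\le\delta$. There are at most $N(A,\delta)$ maximal $V$-torsion anomalous varieties, and each has degree at most $N(A,\delta)$. If $A$ and $V$ are defined over $k\subseteq\C$, then each is defined over an extension of $k$ of degree at most $N(A,\delta)$.
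\end{cor}

Write $A^{[c]}$ for the union of the algebraic subgroups of $A$ of codimension at least $c$. The second corollary is a quantitative form of \cite[Conjecture 5.2]{Pink} for abelian varieties.

\begin{cor}\label{gamma}
Let $V$ be transverse of degree at most $\delta$, and let $\Gamma\subseteq A(\C)$ be a subgroup of rank at most $r$. Then $V\cap(A^{[\dim V+1]}+\Gamma)$ is contained in a union of proper subvarieties of $V$ whose degrees sum to at most $N(A^{r+1},\delta)$.
\end{cor}

The existence of some bound depending only on $A$ and $\delta$ follows from \cite{OAI} and known uniformity arguments (see \cite{BD2}). The content of Theorem \ref{main} is that a bound can be computed. The algorithm is a search for a proof. It gives no closed formula for $N(A,\delta)$, and it does not locate the optimal varieties. We also do not remove the dependence on $A$.

To prove the theorem, we show that a standard bound holds in \emph{every} model of a fixed finite set of axioms, and then apply the completeness theorem. The use of nonstandard models to control effectivity goes back to Robinson and Roquette \cite{RR}. Ineffective theorems cannot be quoted in such a model, so we use neither the result of \cite{OAI} nor the Mordell--Lang Conjecture. The main ingredients (see Section \ref{ingredients}) are Ax's theorem, Yuan's bigness inequality and Faltings' Product Theorem.

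In Section \ref{secvojta} we prove an inequality of Vojta type, by the method of \cite{Vojta,Faltings}. In Section \ref{secgeneric} we apply it to generic points of transverse varieties. The plan of that section is taken from \cite{OAI}. This includes the separation of height scales, the copies of slower coordinates, Lemma \ref{axprod}, and the comparison of two measures in the manner of Ullmo and Zhang \cite{Ullmo,Zhang2}. The use of the Product Theorem to bound fields of definition is also from \cite{OAI}. We give full proofs, because we need every constant to be standard. The Mordell--Lang case never has to be solved: in Section \ref{secmain} it is absorbed, together with the coefficients of $V$, by passing to a large power of $A$. The corollaries are proved in Section \ref{seccor}.

\section{Preliminaries}

\subsection{Heights and subgroups}

Let $G$ be a polarised abelian variety. The algebra $\End(G)\otimes\R$ acts on $\Lie G$, and ranks and kernels always refer to this action. The orthogonal projector onto the image of a real homomorphism $\beta$ is a polynomial in $\beta\beta^\dagger$. So it is again a real endomorphism, and likewise for kernels.

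Symmetric $\Q$-line bundles carry their canonical adelic metrics \cite{Zhang1}, and we write them additively. We write $M\le M'$ if $M'-M$ is nef; in that case $M'-M$ is also nef as an adelic line bundle. A real number $c$ denotes the trivial bundle with archimedean metrics multiplied by $e^{-c}$. On a variety of dimension $d$, a product of $d$ bundles is a geometric intersection number, and a product of $d+1$ bundles is an arithmetic one. Heights and arithmetic intersection numbers are absolute, with weights $n_v$ at the places $v$.

An adelic bundle is \emph{effective} if a positive multiple has a non-zero section of sup-norm at most $1$ at every place. The arithmetic intersection number of an effective bundle with $d$ nef ones is non-negative.

\begin{lem}\label{flat}
Let $v$ be a finite place and let $F$ be an analytic map from an open polydisc over $\C_v$ to $G$. For every symmetric line bundle $M$, the pull-back $F^*M$ has an analytic trivialisation of constant canonical norm.
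\end{lem}

\begin{proof}
The polydisc is simply connected, so $F$ lifts to the Raynaud uniformisation $E$ of $G$ \cite{BL}. This is a torus torsor over an abelian variety $B$ with good reduction. The image of the polydisc in $B$ lies in one residue class, since a rational map from an affine space to an abelian variety is constant (compare \cite{Cherry}). Over this class, the torsor and all formal line bundles are trivial. The torus coordinates pull back to units on the polydisc, so they have constant absolute values. Finally, on $E$ the canonical metric is a formal metric from $B$ multiplied by a function of these absolute values \cite{Gubler}.
\end{proof}

\subsection{Standard and nonstandard quantities}\label{models}

Fix a finite set of axioms of set theory, large enough to verify finite computations and to prove the classical results used below. Add the true statement that the given endomorphisms form a basis of $\End(A)\otimes\Q$, and call the result $T$. Let $\MM$ be an $\aleph_1$-saturated model of $T$. We do \emph{not} assume that every true statement holds in $\MM$.

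Objects of $\MM$ are called \emph{internal}. Let ${}^*\Q\subseteq K\subseteq\Omega$ be the internal fields of rational, algebraic and complex numbers. They are ordinary fields, the last two are algebraically closed, and we fix an embedding $\Qb\subseteq K$. Ordinary numbers, and varieties and morphisms over $\Qb$, are called \emph{standard}.

For internal real numbers, $a=O(b)$ means that $|a|\le Cb$ for some standard $C$. We write $a=o(b)$ if this holds for all standard $C>0$, and $a\asymp b$ if $a=O(b)$ and $b=O(a)$. A number is \emph{finite} if it is $O(1)$, and it then has a standard part in $\R$. The \emph{locus} of a point over an algebraically closed subfield $E\subseteq\Omega$ is the smallest ordinary variety over $E$ containing it.

We use the following facts.

\begin{enumerate}
\item[(F1)] The bounds of elimination theory are provable. Hence internal subvarieties of finite degree are the same as ordinary subvarieties over $\Omega$, with the same components, dimensions and geometric intersection numbers.

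\item[(F2)] Whatever is certified by a finite computation holds in $\MM$. For example, on a standard abelian variety $|h-\hh|=O(1)$, and $\hh(\alpha x)=O(\hh(x))$ for a standard homomorphism $\alpha$.

Likewise, take an explicitly given smooth function times a product of Chern forms of standard canonical metrics. Its integral over a standard variety can be computed to any precision, with provable error bounds. So its value in $\MM$ is infinitely close to its true value. Strict pointwise inequalities between such forms also persist in $\MM$.

\item[(F3)] If $G$ is standard and isogenous to an abelian subvariety of a power of $A$, then its internal endomorphism algebra is $\End(G)\otimes{}^*\Q$.

\item[(F4)] Let $K_0\subseteq K$ consist of the elements of finite degree over ${}^*\Q$. For $H\ge1$, let $K_{\le H}$ consist of those of height $O(H)$. For infinite $H$, let $K_{<H}$ consist of those of height $o(H)$. These are algebraically closed fields. Moreover $K_0\cap K_{\le1}=\Qb$, because an element of this intersection has a standard minimal polynomial.
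\end{enumerate}

\begin{lem}\label{locus}
Let $G$ be a standard abelian variety and let $x\in G(K)$ satisfy $\hh(x)=O(H)$, with $H\ge1$. Then the locus $Z$ of $x$ over $K_0$ is defined over $K_0\cap K_{\le H}$.
\end{lem}

\begin{proof}
Let $k'$ be an internal number field of finite degree over which $G$ and $Z$ are defined. Consider the ordinary Zariski closure of the set of internal conjugates of $x$ over $k'$. Its finitely many components are permuted by the internal Galois group, so they are defined over $K_0$. Hence this closure is $Z$. All the conjugates have coordinates in $K_{\le H}$, so $Z$ is defined over this field too.
\end{proof}

\subsection{Main ingredients}\label{ingredients}

\subsubsection{Ax's theorem}

We use the following form of the result of \cite{Ax}; see \cite[Theorem 5.3]{HP}.

\begin{thm}[Ax]
Let $G$ be a complex abelian variety and $g$ a linear map on $\Lie G$. Let $\mathcal L$ be an irreducible analytic germ at $z\in G$, contained in $z+\exp(\ker g)$. Let $W$ be its Zariski closure, and let $z+B$ be the smallest translate containing $W$. Then $\dim W\ge\dim\mathcal L+\rk(g|_{\Lie B})$.
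\end{thm}

In a product $G=\prod_\ell G_\ell$, a \emph{product subgroup} is a product $C=\prod_\ell C_\ell$ of abelian subvarieties $C_\ell\subseteq G_\ell$. We write $\pi_C$ for the quotient map. The next lemma is a slight refinement of the product tangent obstruction of \cite{OAI}, and the proof follows the same idea.

\begin{lem}\label{axprod}
Let $Y=\prod_\ell Y_\ell$, with $Y_\ell\subseteq G_\ell$ irreducible over $\C$. Let $g$ be a linear map on $\Lie G$, and let $e$ be the dimension of $T_zY\cap\ker g$ for general $z\in Y$. Then there is a product subgroup $C$ with
\[
\dim Y-\dim\pi_C(Y)\ge e+\rk(g|_{\Lie C}).
\]
\end{lem}

\begin{proof}
For a tuple $\lambda$ of non-zero complex numbers, let $D_\lambda$ multiply $\Lie G_\ell$ by $\lambda_\ell$. These maps preserve every $T_zY$. There are only countably many abelian subvarieties $B\subseteq G$. So we can choose $\lambda$ for which $\rk(gD_\lambda|_{\Lie B})$ is as large as possible for all $B$ at once.

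Take a very general $z\in Y$. Near $z$, the fibre of $gD_\lambda\circ\log$ on $Y$ is a smooth germ of dimension $e$. Ax's theorem gives $W$ and $B$ with $z\in W\subseteq Y\cap(z+B)$ and
\[
\dim(T_zY\cap\Lie B)\ge\dim W\ge e+\rk(gD_\lambda|_{\Lie B}).
\]
Now scale $\Lie G_\ell$ by $\tau^\ell$ and let $\tau\to0$. The image of $\Lie B$ tends to $\Lie C$, where $C_\ell$ is the projection to $G_\ell$ of the identity component of $B\cap\prod_{j\ge\ell}G_j$. By semicontinuity and the choice of $\lambda$,
\[
\dim(T_zY\cap\Lie C)\ge\dim(T_zY\cap\Lie B),\qquad \rk(g|_{\Lie C})\le\rk(gD_\lambda|_{\Lie B}).
\]
Since $z$ is very general, $\dim(T_zY\cap\Lie C)=\dim Y-\dim\pi_C(Y)$.
\end{proof}

\subsubsection{Yuan's inequality}

The following is \cite[Theorem 2.2]{Yuan}, in the adelic form given in \cite{YZ}.

\begin{thm}[Yuan]\label{yuan}
Let $M_1,M_2$ be nef adelic line bundles on a projective variety of dimension $d$ over a number field. If $M_1^{d+1}>(d+1)M_1^dM_2$, then $M_1-M_2$ is effective.
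\end{thm}

\subsubsection{The Product Theorem}

Let $F$ be a multihomogeneous polynomial of multidegree $(r_\ell)$ on $\prod_\ell\PP^{d_\ell}$. Its \emph{index} at a point is the least value of $\sum_\ell|\alpha_\ell|/r_\ell$ over the monomials $z^\alpha$ in its Taylor expansion there. The following theorem is due to Faltings \cite{Faltings}; the explicit version is in \cite{Evertse}.

\begin{thm}[Faltings, Evertse]\label{product}
Given $\epsilon>0$ and the positive integers $d_\ell$, there is an explicit $c_0$ with the following property. Let $F\neq0$ be defined over a number field $k'$, and suppose that $r_\ell/r_{\ell+1}\ge c_0$ for all $\ell$. Let $(y_\ell)$ be a point at which $F$ has index greater than $\epsilon$. Then for some $\ell$ the point $y_\ell$ lies on a proper subvariety $W\subsetneq\PP^{d_\ell}$ with
\[
\deg W\le c_0,\qquad [k'(W):k']\le c_0,\qquad r_\ell\,h(W)\le c_0\Bigl(h(F)+\sum_jr_j\Bigr).
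\]
\end{thm}

Here $h(W)$ is the height of the Chow form. The case of one factor follows from the case of two by adding a dummy factor.

\section{A Vojta inequality at a generic point}\label{secvojta}

We work in $\MM$. Let $\ell$ run over a finite set of consecutive indices. For each $\ell$ we are given a standard abelian variety $A_\ell$, a standard symmetric very ample bundle $L_\ell$, an internal integer $H_\ell\ge1$, and a point $x_\ell\in A_\ell(K)$. We assume that
\[
H_\ell=o(H_{\ell+1}),\qquad \hh(x_\ell)=O(H_\ell).
\]
Let $Z_\ell$ be the locus of $x_\ell$ over a field $E_\ell$, in one of two cases:
\begin{enumerate}
\item[(a)] $E_\ell=K_0$ for all $\ell$;
\item[(b)] every $H_\ell$ is infinite and $E_\ell=K_{<H_\ell}$.
\end{enumerate}
In both cases $Z_\ell$ is defined over $K_{\le H_\ell}$, by Lemma \ref{locus} in case (a). Put $x=(x_\ell)$, $Z=\prod Z_\ell$, $d_\ell=\dim Z_\ell$, $d=\sum d_\ell$, and
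\[
\cH=\sum_\ell H_\ell^{-1}L_\ell,\qquad \varpi=\prod_\ell H_\ell^{-d_\ell}.
\]

After a standard linear change of coordinates, $u_\ell=(X_0:\dots:X_{d_\ell})$ is a finite morphism $Z_\ell\to\PP^{d_\ell}$. Let $\cO_\ell$ be the pull-back of $\cO(1)$ with its Weil metric. It is nef, and $\cO_\ell^{d_\ell+1}=0$.

The other coordinates are integral over $X_0,\dots,X_{d_\ell}$, by equations with coefficients in $K_{\le H_\ell}\cap E_\ell$. So the logarithms of the metrics of $\cO_\ell$ and $L_\ell$ differ, in total over all places, by $O(H_\ell)$ in case (a) and by $o(H_\ell)$ in case (b). The same bounds therefore hold for every product of $d_\ell+1$ factors $\cO_\ell$ or $L_\ell$ on $Z_\ell$. In particular, on $Z$,
\begin{equation}\label{sizes}
\cH^d\asymp\varpi,\qquad \cH^{d+1}=O(\varpi)\ \text{ in case (a)},\qquad \cH^{d+1}=o(\varpi)\ \text{ in case (b)}.
\end{equation}

\begin{propo}\label{vojta}
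Let $M$ be an internal symmetric $\Q$-line bundle on $\prod A_\ell$ with $-C\cH\le M\le C\cH$ for a standard $C$. Let $c$ be an internal real number, with $c=o(1)$ in case (b). If $M+c$ is effective on $Z$, then $\hh_M(x)+c\ge-o(1)$.
\end{propo}

\begin{proof}
Suppose that $\hh_M(x)+c\le-2\eta$ for a standard $\eta>0$. Let $k'$ be an internal number field of definition for $Z$ and $M$, of finite degree in case (a). Let $s$ be a non-zero section of $aM$ on $Z$, defined over $k'$, with
\[
\sum_vn_v\log\sup\|s\|_v\le ac.
\]
Replacing $s$ by a power, we may assume that $a$ is divisible by all the $H_\ell$.

\smallskip
\emph{Local parameters.} Since $x_\ell$ is generic over $E_\ell$, it is a smooth point of $Z_\ell$, the map $u_\ell$ is \'etale there, and $X_0(x_\ell)\ne0$. Use affine coordinates $(z,z')$ centred at $x_\ell$, where $z=u_\ell-u_\ell(x_\ell)$. Take local equations of $Z_\ell$ and multiply them by the inverse of their Jacobian matrix with respect to $z'$. They become
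\[
z'=R(z,z'),
\]
where $R$ is a polynomial map with no constant term and no term linear in $z'$ alone. Its degree is standard and its coefficients lie in $K_{\le H_\ell}$.

Let $B_v\ge1$ be the largest of $1$ and the $v$-adic absolute values of these coefficients, multiplied by a large standard constant if $v$ is archimedean. For $|z|_v<\rho_{\ell,v}:=B_v^{-3}$, the map $R(z,\cdot)$ is a contraction of a ball of radius about $B_v^{-2}$. So $u_\ell$ has an analytic inverse $F_\ell$ on this polydisc, with $F_\ell(0)=x_\ell$, and
\begin{equation}\label{radii}
\sum_vn_v\log\rho_{\ell,v}^{-1}=O(H_\ell).
\end{equation}

\smallskip
\emph{The metric.} Put $F=\prod F_\ell$. At a finite place, $F^*(aM)$ has a trivialisation of constant norm, by Lemma \ref{flat}.

At an archimedean place, lift $F_\ell$ to a map $\tilde F_\ell$ into $\Lie A_\ell$, with the hermitian norm of $L_\ell$. A disc through the origin is mapped injectively by $F_\ell$ into an algebraic curve of degree at most $\deg Z_\ell$. Its image therefore has area $O(1)$. By the mean value inequality for the derivative,
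\[
|\tilde F_\ell(z)-\tilde F_\ell(0)|=O(\theta)\qquad\text{for }|z|\le\theta\rho_{\ell,v},\quad 0<\theta\le\tfrac12,
\]
uniformly in $\theta$. On the Lie algebra, $aM$ has a holomorphic trivialisation whose log-norm is $-\pi a/2$ times the hermitian form of $M$, centred at $\tilde F(0)$. This form is bounded by $C$ times that of $\cH$. So we can fix a standard $\theta$ such that the log-norm varies by at most $a\eta$ on the polydisc of radii $\theta\rho_{\ell,v}$.

\smallskip
\emph{The index.} Among the monomials in the Taylor expansion of $s$ at $x$, choose $z^\alpha$ with $\sum|\alpha_\ell|H_\ell$ least. Its coefficient is a non-zero algebraic element of the fibre of $aM$ at $x$, independent of the trivialisation. We bound its norm at each place by Cauchy's inequality. The product formula and \eqref{radii} then give
\[
a\hh_M(x)\ge-ac-a\eta-O\Bigl(\sum_\ell|\alpha_\ell|H_\ell\Bigr).
\]
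Hence
\begin{equation}\label{index}
\sum_\ell|\alpha_\ell|H_\ell\ge\eta'a
\end{equation}
for a standard $\eta'>0$. In particular $d>0$. From now on we ignore the factors with $d_\ell=0$ in the Product Theorem.

\smallskip
\emph{The Product Theorem.} Let $u=\prod u_\ell$, and let $P$ be a multihomogeneous polynomial over $k'$ defining the divisor $u_*\mathrm{div}(s)$. Its degree in the $\ell$-th group of variables is
\[
aM\cdot\cO_\ell^{d_\ell-1}\prod_{j\ne\ell}\cO_j^{d_j}=O(a/H_\ell).
\]
Multiplying by powers of the coordinates $X_0$, we make this degree equal to $r_\ell=C'a/H_\ell$, for a standard integer $C'$. Since $u$ is \'etale at $x$, the function $P\circ u$ is locally divisible by $s$. By \eqref{index}, the index of $P$ at $u(x)$ is at least $\eta'/C'$.

The ratios $r_\ell/r_{\ell+1}$ are infinite, so Theorem \ref{product} applies with a standard $c_0$. It places some $u_\ell(x_\ell)$ on a proper subvariety $W\subsetneq\PP^{d_\ell}$ of finite degree. We claim that $W$ is defined over $E_\ell$. This contradicts the genericity of $x_\ell$ and ends the proof.

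In case (a), the claim follows from $[k'(W):k']\le c_0$.

In case (b) we have $\sum r_j=o(a)$. The sum over all places of the logarithmic Mahler measures of $P$ equals
\[
\prod_j\cO_j^{d_j}\cdot\mathrm{div}(s)\le a(M+c)\prod_j\cO_j^{d_j}\le a(C\cH+c)\prod_j\cO_j^{d_j}=o(a).
\]
This sum differs from $h(P)$ by $O(\sum r_j)$, so $h(P)=o(a)$. Thus $h(W)=o(H_\ell)$, and $W$ is defined over $K_{<H_\ell}$.
\end{proof}

\section{Generic points of transverse varieties}\label{secgeneric}

This section is devoted to the following statement about $\MM$.

\begin{propo}\label{key}
Let $G$ be a standard abelian variety, isogenous to an abelian subvariety of a power of $A$. Let $P\in G(\Omega)$, and suppose that the locus $X$ of $P$ over $\Qb$ is transverse in $G$. Then every internal algebraic subgroup containing $P$ has codimension at most $\dim X$.
\end{propo}

Suppose that $P$ lies in an internal subgroup of codimension $r>\dim X$. We may assume that $P\in G(K)$. Indeed, the subgroup is defined over $K$. By the Nullstellensatz in $\MM$, its intersection with $X$ has $K$-points outside any given proper standard closed subset of $X$. By saturation, one $K$-point avoids all these countably many subsets.

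\subsection{Separating the heights}

After a standard isogeny, we can write $G=G_0\times\dots\times G_t$ and $P=(p_0,\dots,p_t)$, and find internal square integers $H_\ell$, such that
\[
H_0=1,\qquad H_\ell=o(H_{\ell+1}),\qquad\hh(p_\ell)=O(H_\ell),
\]
and
\begin{equation}\label{high}
\hh(\alpha p_\ell)\asymp H_\ell\quad\text{for all }\ell\ge1\text{ and all standard homomorphisms }\alpha\ne0\text{ on }G_\ell.
\end{equation}
The factor $G_0$ may be zero.

To see this, take $G_0=G$ if $\hh(P)$ is finite. Otherwise take $H_t\asymp\hh(P)$, and choose a standard quotient $G'$ of largest dimension in which the image of $P$ has height $o(H_t)$. Then $G$ is isogenous to $G'\times G_t$ with $G_t\neq0$. The maximality of $G'$ gives \eqref{high} for $\ell=t$, and we continue with $G'$.

Let $w$ be the element of $\End(G)\otimes{}^*\Q$ which multiplies $G_\ell$ by $H_\ell^{-1/2}$, so that $\hh(wP)=O(1)$. The standard part of $\hh(\beta wP)$ is a quadratic form in the standard homomorphism $\beta$, and it extends to real homomorphisms. We say that $\beta$ is a \emph{relation} if this form vanishes at $\beta$. Left multiples of relations are relations.

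By (F3), there is $\phi\in\End(G)\otimes{}^*\Q$ of rank $r$ with $\phi P=0$. The orthogonal projector with the same kernel as $\phi w^{-1}$ kills $wP$ and has finite coordinates. Its standard part $\Phi\in\End(G)\otimes\R$ is a projector with the same trace. So $\Phi$ is a relation of rank $r$.

Put $b_\ell=(p_0,\dots,p_{\ell-1})$, a point of $D_\ell=G_0\times\dots\times G_{\ell-1}$, and $F_\ell=\Qb(b_\ell)$. For a standard product subgroup $C$, let $\Phi_C$ be the orthogonal projector on $G/C$ with kernel $\pi_C(\ker\Phi)$. Then $\Phi_C\pi_C=\Phi_C\pi_C\Phi$ is a relation, and $\rk\Phi_C=\rk\Phi-\rk(\Phi|_{\Lie C})$. Define
\[
e(C)=\rk\Phi_C-\sum_\ell\trdeg_{F_\ell}F_\ell(\pi_Cp_\ell).
\]
We have $e(0)=r-\dim X>0$ and $e(G)=0$.

Choose $C$ of largest dimension with $e(C)>0$. Replace $G,P,\Phi$ by $G/C,\pi_CP,\Phi_C$, but keep the original $b_\ell$, $D_\ell$, $F_\ell$ and $H_\ell$. Discard the indices for which the new $G_\ell$ is zero; at least one index remains. The bounds on the heights and \eqref{high} still hold. By maximality,
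\begin{equation}\label{strict}
\sum_\ell\trdeg_{F_\ell(\pi_Cp_\ell)}F_\ell(p_\ell)<\rk(\Phi|_{\Lie C})\qquad\text{for every product subgroup }C\ne0.
\end{equation}
This inequality remains true if the fields $F_\ell$ are enlarged.

\subsection{The auxiliary variety}

We now set up the data of Section \ref{secvojta}.

If $G_0\ne0$, we use case (a), with $A_\ell=G_\ell\times D_\ell$ and $x_\ell=(p_\ell,b_\ell)$. Note that $D_0=0$.

If $G_0=0$, we use case (b), with $A_\ell=G_\ell$ and $x_\ell=p_\ell$. Here $F_\ell\subseteq E_\ell$, and we reset $D_\ell=0$.

In both cases put $D=\prod D_\ell$, so that $Z\subseteq G\times D$. We use product polarisations, and we let $w$ act on all of $A_\ell$ by $H_\ell^{-1/2}$. Put $\Psi=\Phi\times\mathrm{id}_D$.

Embed a finitely generated field of definition of $Z$ into $\C$ over $\Qb$. This gives a complex variety $Z_\C$. By \eqref{strict}, for every product subgroup $C\ne0$, the general fibres of $Z_\C\to(G/C)\times D$ have dimension less than $\rk(\Phi|_{\Lie C})$. For general $z\in Z_\C$, let $T'_z\subseteq\Lie G$ be the tangent space to the fibre of $Z_\C\to D$.

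\begin{lem}\label{tangent}
There is a dense Zariski open subset $Z^\circ\subseteq Z_\C$ on which $\Psi$ is injective on tangent spaces. If $G_0\ne0$, then $U=\bigcap_{z\in Z^\circ}\Phi(T'_z)$ does not contain $\Phi(\Lie G_0)$.
\end{lem}

\begin{proof}
Let $Y$ be a component of a very general fibre of $Z_\C\to D$. It is a product of subvarieties of the $G_\ell$. If $\Phi$ were not injective on its general tangent space, then Lemma \ref{axprod} with $g=\Phi$ would give a product subgroup $C\neq0$ violating \eqref{strict}. This proves the first assertion.

Suppose that $U$ contains $\Phi(\Lie G_0)$, and let $\rho$ be the dimension of the latter. Apply Lemma \ref{axprod} to the map $g$ obtained by composing $\Phi$ with the quotient by $\Phi(\Lie G_0)$. Here $e=\rho$. For the resulting $C$, put $C'=C+G_0\ne0$. Then
\[
\dim Y-\dim\pi_{C'}(Y)\ge\rho+\rk(g|_{\Lie C})=\rk(\Phi|_{\Lie C'}),
\]
which again violates \eqref{strict}.
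\end{proof}

Choose $\Phi'\in\End(G)\otimes{}^*\Q$ infinitely close to $\Phi$, and put $\Psi'=\Phi'\times\mathrm{id}_D$. Define
\[
N=(\Psi'w)^*\sum_\ell L_\ell.
\]
Then $0\le N\le C\cH$ for a standard $C$. Since $\Phi$ is a relation and $\hh(b_\ell)=o(H_\ell)$,
\begin{equation}\label{small}
\hh_N(x)=o(1).
\end{equation}

The map $w$ preserves every tangent space of the product $Z$, and acts on it with determinant $\varpi^{1/2}$. So the top power of the Chern form of $N$ on $Z$ is $\varpi$ times the corresponding form for $w=1$. The integral of the latter is a standard polynomial in the coordinates of $\Psi'$. By Lemma \ref{tangent}, this polynomial is positive at $\Psi$. Therefore
\begin{equation}\label{volume}
N^d\asymp\varpi\qquad\text{on }Z.
\end{equation}

\subsection{The case without a bounded factor}

\begin{proof}[{\bf Proof of Proposition \ref{key} when $G_0=0$}]
By \eqref{high} we have $d>0$, since otherwise $\hh(p_\ell)=o(H_\ell)$. By \eqref{sizes} and \eqref{volume}, there is a standard rational $\epsilon>0$ with $\epsilon d\,N^{d-1}\cH\le\frac12N^d$. For $c>0$ we then have
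\[
(N+c)^{d+1}-(d+1)(N+c)^d\,\epsilon\cH\ \ge\ (d+1)\Bigl(\frac c2N^d-\epsilon N^d\cH\Bigr).
\]
The arithmetic number $N^d\cH$ is $o(\varpi)$, by \eqref{sizes}. So the right-hand side is positive for some $c=o(1)$, and Theorem \ref{yuan} shows that $N-\epsilon\cH+c$ is effective on $Z$.

Proposition \ref{vojta} and \eqref{small} now give $\hh_\cH(x)=o(1)$. This contradicts \eqref{high}.
\end{proof}

\subsection{The case of a bounded factor}

\begin{proof}[{\bf Proof of Proposition \ref{key} when $G_0\ne0$}]
By Lemma \ref{locus} and (F4), the variety $Z_0$ is standard. It is therefore the image of $X$ in $G_0$, and it is transverse.

\smallskip
\emph{The height of $Z$ is infinitesimal.} Suppose that $N^{d+1}>(d+1)cN^d$ for a standard $c>0$. Then $N-c$ is effective by Theorem \ref{yuan}, and Proposition \ref{vojta} contradicts \eqref{small}. Hence
\begin{equation}\label{zero}
N^{d+1}=o(\varpi)\qquad\text{on }Z.
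\end{equation}

\smallskip
\emph{Two measures.} This step takes place over the ordinary complex numbers. Choose $m\ge2$ such that $\bigcap_{j=1}^m\Phi(T'_{z_j})=U$ for general $z_1,\dots,z_m\in Z^\circ$. Put $n=md$ and $\nu=\dim U$.

Write a tangent vector to $(G\times D)^m$ as $(\xi_j,\beta_j)_j$, with $\xi_j\in\Lie G$ and $\beta_j\in\Lie D$. Let $\omega_1$ and $\omega_0$ be the invariant $(1,1)$-forms attached to the hermitian forms
\[
\sum_{j=1}^m\bigl(|\Phi\xi_j|^2+|\beta_j|^2\bigr)\qquad\text{and}\qquad\sum_{j=1}^{m-1}|\Phi(\xi_j-\xi_{j+1})|^2+\sum_{j=1}^m|\beta_j|^2.
\]
On $(Z^\circ)^m$ the form $\omega_1$ is positive definite, and the kernel of $\omega_0$ is isomorphic to $\bigcap_j\Phi(T'_{z_j})$. Integrating along the fibres of $Z_\C^m\to Z_0^m$, write the push-forward of $(\omega_0+\epsilon\omega_1)^n$ as $\sum_i\epsilon^i\lambda_i$. Each $\lambda_i$ is the restriction of an invariant form on $G_0^m$.

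The coefficient of $\epsilon^\nu$ in $(\omega_0+\epsilon\omega_1)^n$ is positive where the kernel has dimension $\nu$, and zero where the kernel is larger. So $\lambda_\nu\ne0$.

Since $Z_0$ is transverse, its tangent spaces span $\Lie G_0$. By Lemma \ref{tangent}, we have $\Phi(T_yZ_0)\not\subseteq U$ for general $y\in Z_0$. At the points of $(Z^\circ)^m$ above $(y,\dots,y)$, the intersection $\bigcap_j\Phi(T'_{z_j})$ contains $U+\Phi(T_yZ_0)$. Thus $\lambda_\nu$ vanishes at $(y,\dots,y)$. On the other hand, $\lambda_n$ is the push-forward of $\omega_1^n$, and it is positive there.

Hence $\lambda_\nu$ is not proportional to $\lambda_n$. We can therefore fix a rational $\epsilon\in(0,1)$ such that $\omega_1^n$ and $(\omega_0+\epsilon\omega_1)^n$ induce different probability measures $\mu_1$ and $\mu_2$ on $Z_0^m(\C)$.

Let $\mathcal L$ be the sum of the $m$ pull-backs of $L_0$ to $G_0^m$. By the Stone--Weierstrass theorem, there is a real function $f$ on $G_0^m(\C)$ with
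\[
\int f\,d\mu_1>\int f\,d\mu_2
\]
which is a polynomial over $\Q(i)$ in the functions $X_a\overline X_b/\sum|X_c|^2$ of the projective coordinates. After scaling, $|f|<1$, and multiplying the metric of $\mathcal L$ by $e^{\pm f}$ leaves its curvature positive.

\smallskip
\emph{Back to $\MM$.} On $Z^m$, let $N_1$ and $N_2$ be the bundles obtained from the formulas for $\omega_1$ and $\omega_0+\epsilon\omega_1$ by replacing $\Phi$ with $\Phi'$ and pulling back by $w$. Thus $N_1$ is the sum of the $m$ pull-backs of $N$, and $\epsilon N_1\le N_2\le5N_1$. By \eqref{volume} and \eqref{zero},
\begin{equation}\label{mixed}
N_i^n\asymp\varpi^m,\qquad N_1^jN_2^{n+1-j}=o(\varpi^m)\quad(0\le j\le n+1).
\end{equation}

The variety $Z_\ell$ is a fibre of a standard flat family over a geometrically irreducible base, and its complex counterpart is another fibre. Fix a standard fibre $Z'_\ell$, taking $Z'_0=Z_0$. Let $k_0\subseteq\C$ be a standard number field over which all these standard data are defined. Let $\bar f$ be the trivial bundle with metric $e^{-f}$ at the places above the given place of $k_0$, and let $\kappa\in(0,1]$ be the weight of that place.

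At each of these places, $Z_\ell$ is homologous to $Z'_\ell$. Fibre integrals of invariant forms depend only on the homology class. So the integrals of $f$ against the Chern forms of the $N_i$ may be computed on the standard variety $(\prod Z'_\ell)^m$, and the same holds for the integrals against $\mu_i$. As before, $w$ only contributes the factor $\varpi^m$. The remaining integrals are polynomials in the coordinates of $\Phi'$, and (F2) applies to their coefficients. Hence
\[
\frac{N_i^n\cdot\bar f}{N_i^n}=\kappa\int f\,d\mu_i+o(1).
\]
Choose standard rationals $c_1,c_2$ with $\kappa\int f\,d\mu_1>c_1>c_2>\kappa\int f\,d\mu_2$. Put
\[
g_1=\bar f-c_1,\qquad g_2=c_2-\bar f,\qquad R=\mathcal L+2.
\]
Then $R\pm g_i$ is nef, and $N_i^n\cdot g_i\ge c_3\varpi^m$ for a standard $c_3>0$.

For $0<\eta<1$ we have
\begin{multline*}
\bigl(N_i+\eta(R+g_i)\bigr)^{n+1}-(n+1)\bigl(N_i+\eta(R+g_i)\bigr)^n\eta R\\
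=N_i^{n+1}+(n+1)\,\eta\,N_i^n\cdot g_i+O(\eta^2\varpi^m).
\end{multline*}
The error term is uniform in $\eta$, by \eqref{sizes}. Indeed, since $H_0=1$, each of the nef bundles $N_i$, $R$, $R+g_i$ is dominated by a standard multiple of $1$ plus the sum of the $m$ pull-backs of $\cH$.

For a small standard rational $\eta>0$, the right-hand side is positive. By Theorem \ref{yuan}, both $N_1+\eta g_1$ and $N_2+\eta g_2$ are effective. So is their sum, $N_1+N_2-\eta(c_1-c_2)$. Intersecting it with $N_1^n$, we obtain
\[
\eta(c_1-c_2)N_1^n\le N_1^{n+1}+N_1^nN_2.
\]
This contradicts \eqref{mixed}.
\end{proof}

\section{From points to optimal varieties}\label{secmain}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
For a positive integer $N$, let $S_N$ be the following statement: for every irreducible complex $V\subseteq A$ of degree at most $\delta$, every finite set of optimal subvarieties of $V$ has total degree at most $N$.

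The algorithm enumerates the proofs from $T$ until it finds a proof of some $S_N$, and then returns $N$. Since $T$ is a finite set of true axioms, the output is correct. It remains to show that the search ends.

Suppose that it does not. Since $S_N$ implies $S_{N+1}$, the theory $T$ is consistent with the negations of all the $S_N$. Let $\MM$ be an $\aleph_1$-saturated model of these statements. By saturation, $\MM$ contains a variety $V$ of degree at most $\delta$ and an internally finite set $\cY$ of optimal subvarieties of $V$ whose total degree is infinite. We may assume that all members of $\cY$ have the same dimension $y$.

Let $W\subseteq V$ be an ordinary irreducible variety over $\Omega$, minimal with the property that the members of $\cY$ contained in it have infinite total degree. Discard the other members. Then $y<\dim W$. Moreover, in any proper closed subset of $W$, the members of $\cY$ have finite total degree. Let $B$ be the abelian subvariety generated by $W-W$. It is standard and non-zero.

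\smallskip
\emph{Cutting down to points.} Let $\Lambda$ be a linear space of codimension $y$, generic over an internal finitely generated field of definition of $W$ and all members of $\cY$. Put
\[
\Sigma=\bigcup_{Y\in\cY}Y\cap\Lambda.
\]
The internal cardinality of $\Sigma$ is the total degree of $\cY$, which is infinite. By saturation, $\Sigma$ is uncountable. It lies in the ordinary variety $W\cap\Lambda$, of dimension $\dim W-y$.

We claim that a translate $B'+b$ of a standard abelian subvariety $B'\subsetneq B$ contains only finitely many points of $\Sigma$. Let $P\in Y\cap\Lambda$ and $P'\in Y'\cap\Lambda$ be distinct points of this translate. Passing through two distinct points imposes $2y$ conditions on $\Lambda$. So $(P,P')$ is internally generic in $Y\times Y'$, and hence $Y-Y'\subseteq B'$. Thus $Y$ and $Y'$ lie in the proper closed subset $W\cap(B'+b)$ of $W$, and the claim follows.

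It follows that a standard homomorphism on $A$ which is non-zero on $B$ has finite fibres on $\Sigma$.

\smallskip
\emph{A point in a large power.} Let $\tau$ be the transcendence degree over $\Qb$ of an ordinary finitely generated field of definition of $W\cap\Lambda$. Fix a standard integer $m>\tau+\dim A$, and a standard homomorphism $\rho\colon A\to B$ whose restriction to $B$ is an isogeny.

Choose $P_1,\dots,P_m\in\Sigma$ successively, so that for each $j$ the point
\[
\alpha_1\rho(P_1)+\dots+\alpha_j\rho(P_j)
\]
is non-standard whenever $\alpha_1,\dots,\alpha_j\colon B\to B^m$ are standard homomorphisms with $\alpha_j\ne0$. This is possible, because at each step only countably many points of $\Sigma$ are excluded.

Put $Q=(\rho(P_1),\dots,\rho(P_m))\in B^m$. By construction, its locus $X$ over $\Qb$ is transverse in $B^m$, and
\begin{equation}\label{dimX}
\dim X\le m(\dim W-y)+\tau.
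\end{equation}

Let $Y_j\in\cY$ contain $P_j$, and write $\langle Y_j\rangle=B_j+\zeta_j$, with $B_j$ an internal abelian subvariety and $\zeta_j$ an internal torsion point. Then $W\subseteq B_j+B+\zeta_j$. Since $Y_j$ is optimal and $Y_j\subsetneq W$,
\[
\dim(B_j+B)-\dim W\ge\df W>\df Y_j=\dim B_j-y.
\]
So $B_j\cap B$ has codimension at least $\dim W-y+1$ in $B$.

The point $(P_1,\dots,P_m)$ lies in the internal algebraic subgroup
\[
\{(a_1,\dots,a_m)\in A^m:\ a_j\in B_j+\mathbb Z\zeta_j\text{ and }a_j-a_1\in B\text{ for all }j\}.
\]
This subgroup has dimension at most $\dim A+\sum_j\dim(B_j\cap B)$. Its image in $B^m$ contains $Q$ and has codimension at least
\[
m(\dim W-y+1)-\dim A.
\]
By \eqref{dimX} and the choice of $m$, this exceeds $\dim X$. This contradicts Proposition \ref{key}, so the search ends.
\end{proof}

\section{Applications to the TAC and to groups of finite rank}\label{seccor}

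\begin{proof}[{\bf Proof of Corollary \ref{tac}}]
Let $Y$ be a maximal $V$-torsion anomalous variety. Suppose that $Y\subsetneq Y'\subseteq V$, with $Y'$ irreducible and $\df Y'\le\df Y$. Then a component of $V\cap\langle Y'\rangle$ containing $Y'$ has defect less than $\codim V$. It is therefore $V$-torsion anomalous, which contradicts the maximality of $Y$. So $Y$ is optimal, and Theorem \ref{main} applies.

For the last assertion, note that the automorphisms of $\C$ over $k$ permute the optimal subvarieties of $V$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{gamma}}]
We use Pink's reduction \cite{Pink}. Choose $\gamma=(\gamma_1,\dots,\gamma_r)\in\Gamma^r$ whose coordinates span $\Gamma\otimes\Q$. The variety $V'=V\times\{\gamma\}\subseteq A^{r+1}$ has the same degree as $V$ in the Segre embedding. Since $V$ is transverse,
\[
\df V'=\dim A+\dim\langle\gamma\rangle-\dim V.
\]

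Let $x\in V\cap(B+\Gamma)$, where $B$ is an algebraic subgroup of codimension greater than $\dim V$. Then $nx-\sum n_j\gamma_j\in B$ for some integers $n\ne0$ and $n_1,\dots,n_r$. So the point $(x,\gamma)$ has defect at most $\dim B+\dim\langle\gamma\rangle$, which is less than $\df V'$.

Every irreducible subvariety of $V'$ is contained in an optimal one whose defect is no larger. Hence $(x,\gamma)$ lies in an optimal subvariety of $V'$ other than $V'$. The result follows from Theorem \ref{main} applied to $V'$.
\end{proof}

\end{document}
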